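\documentclass{article}
\usepackage{amsmath,amssymb}
\font\cyr=wncyr10
\newcommand{\Sha}{\mbox{\cyr X}}
\newcommand{\Ht}{\hat h}
\newcommand{\F}{\mathbf{F}}
\newcommand{\kb}{\overline{k}}
\newcommand{\dg}{\deg_\infty}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\begin{document}

\begin{center}
\begin{Large}
The Mordell-Weil lattice of rank 128 in characteristic~2:\\
descent by differentiation

\vspace*{2ex}
\end{Large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{3ex}

\textbf{Introduction.}
In \cite{E1} Elkies obtained dense lattices of rank $2^{n+1}$ from the
curves $y^2+y=x^3+t^{2^n+1}+a_6$, carrying a construction of Tate and
\v Safarevi\v c \cite{TS} into characteristic~$2$.
(For later variants see \cite{Let,BGST}.)
In \cite{E3} he settled the case $n=6$: the Tate-\v Safarevi\v c group
vanishes, the discriminant is $2^{120}$, and the minimal norm is~$22$.
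That proof, the only one we know of, finds a Selmer group by solving
eighteen successive coefficient equations with computer algebra.
It continues the elimination to produce a vector of norm~$22$, and then
runs a machine search to count all such vectors.

Here we dispense with the elimination. Differentiating the equation of
the curve, taking a square root, and differentiating again gives
\[
b^4+t^{32}b'=(bd)',\qquad\text{where } b^2=x',\ d^2=y'.
\]
This identity displays all but one of the relations defining the Selmer
group, and the last comes from comparing two leading coefficients.
A vector of norm~$22$ is supplied by a trinomial in $t^2+t$.
These arguments can be checked by hand, and they assume no result
of \cite{E1} or \cite{E3}.

\emph{In one respect we fall short of the theorem of \cite{E3}: we do not
give a new proof of the numerical value $218044170240$ of the kissing
number.} We prove everything else in that theorem. For the kissing number
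we derive, again by hand, a closed form for the minimal vectors and a
reduction to an explicit finite count. We have not carried out that count,
so the value itself still rests on the search in~\cite{E3}.

The general plan, which combines the Birch and Swinnerton-Dyer formula
with a descent through an inseparable isogeny, is that of~\cite{E1}.
Derivations are a standard tool for descent in characteristic~$p$
\cite{Voloch,Ulmer}. That roots of unity constrain the Selmer group is
observed in \cite{E3}, with a reference to Dummigan \cite{Dum}.
The normalization of minimal vectors by scaling and translating~$t$ also
comes from~\cite{E3}.

\vspace*{2ex}
\textbf{Statement of results.}

Put $k=\F_{4096}$ and $K=k(t)$. Fix $a_6\in k$ of absolute trace~$1$,
and let $M=E(K)$, where
\begin{equation}\label{E}
E:\ y^2+y=x^3+f,\qquad f=t^{65}+a_6 .
\end{equation}
The curve has the inseparable endomorphism $\phi(x,y)=(x^2,y^2+f)$ of
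degree~$2$, and the duplication formula reads $\phi^2=-2$.
We normalize the canonical height as $\Ht(P)=\lim 4^{-n}\deg x(2^nP)$,
where $\deg$ is the degree of a rational function.

\vspace*{1ex}
\textbf{Theorem} (after Elkies \cite{E3}).
{\em

i) $M$ is free of rank $128$.

ii) $\Ht(x,y)=\deg x$, and with this norm $M$ is a positive definite
even lattice.

iii) The $\phi$-Selmer group is the subgroup $S\subset K/K^2$, elementary
abelian of order $2^{64}$, formed by the classes of
\[
(x_{21}t^{21}+x_{21}^4t^{19}+x_{21}^{16}t^{11})+(x_{17}t^{17}+x_{17}^4t^3)
+x_{13}t^{13}+x_9t^9+x_5t^5+x_1t
\]
with all $x_j\in k$ and $x_{13}^{16}=x_{13}$.

iv) $\Sha(E/K)=0$, and $M$ has discriminant $2^{120}$.

v) The minimal norm is $22$. The minimal vectors are the points whose
coordinates $x,y$ are polynomials of degrees $22,33$.
Their number is $798720\,N$, where $N$ counts the pairs $(c,X)$ in the
finite list {\rm(\ref{X}), (\ref{top})--(\ref{range})} below that satisfy
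{\rm(\ref{adm})}.

vi) The center density of $M$ is $11^{64}/2^{124}$.
}

\vspace*{1ex}
The kissing number computed in \cite{E3} amounts to $N=272992$.

A prime denotes $d/dt$. In $K$ and its completions every derivative is a
square, and the kernel of $d/dt$ consists of the squares.
For a Laurent series $g$ in $t^{-1}$ we write $\dg g$ for its top exponent,
and $g=O(t^n)$ if $\dg g\leqslant n$.

\vspace*{2ex}
\textbf{Proof of (i)--(iv): rank, height, and descent}

Consider the curves $C:u^2+u=t^{65}$, of genus $32$, and
$E_0:Y^2+Y=X^3+a_6$ over~$k$. Let $J$ be the Jacobian of~$C$.
For $t\in k$ the element $t^{65}$ lies in $\F_{64}$, so it has trace~$0$
in~$k$. Thus $\#C(k)=2\cdot4096+1$. This is the Weil bound, so all
Frobenius eigenvalues of $C$ are $-64$.
The curve $Y^2+Y=X^3$ has eigenvalues $\pm\sqrt{-2}$ over $\F_2$, hence
$64,64$ over~$k$, and its quadratic twist $E_0$ has eigenvalues $-64,-64$.
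By Tate's theorem \cite{Tate1}, $J$ is isogenous to $E_0^{32}$ and
$\Hom_k(J,E_0)$ is free of rank $128$.
Frobenius acts as $-64$ on both $J$ and $E_0$, so every homomorphism
between them over $\kb$ is defined over~$k$.

Sending $(x,y)$ to the map $(t,u)\mapsto(x,y+u)$ identifies $M$ with the
group of maps $C\to E_0$ that are negated by the hyperelliptic involution.
As $E_0$ has no point of order~$2$, these are the maps taking $\infty$ to
the origin. So $M\cong\Hom_k(J,E_0)$, which proves~(i).
The same identification over $\kb$ gives
\begin{equation}\label{geom}
M=E(\kb(t)).
\end{equation}

By (\ref{E}), at a finite pole of $x$ the functions $x,y$ have poles of
orders $2n,3n$ for some~$n$. At infinity, $y^2+y$ cannot have a pole of
order~$65$. Hence every affine point of $E$ over $k((t^{-1}))$ has
\begin{equation}\label{m}
\dg x=2m,\quad \dg y=3m\qquad\text{for an integer } m\geqslant11 .
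\end{equation}
Since $x(2P)=x(P)^4$, we have $\Ht(x,y)=\deg x$. Counting poles, we see
that this is even and at least~$22$, and that it equals $22$ exactly when
$x,y$ are polynomials of degrees $22,33$. In particular (ii) holds.

We next use the Birch and Swinnerton-Dyer formula, which is a theorem for
isotrivial elliptic curves (\cite{Tate2,Milne}, with \cite{Ill} for
characteristic~$2$). For such a curve over $k(t)$ it says that $\Sha$ is
finite and
\[
\frac{L(E,Z)}{(1-|k|Z)^{r}}\bigg|_{Z=1/|k|}
=\frac{|\Sha|\;\Delta\;\prod_v c_v}{|M_{\rm tors}|^2\;|k|^{D/12-1}} .
\]
Here $r$ and $\Delta$ are the rank and discriminant of the Mordell-Weil
lattice, the $c_v$ are the Tamagawa numbers, and $D$ is the degree of the
minimal discriminant of the curve.
Our $E$ is the twist of $E_0$ by $k(C)/K$, so the inverse roots of $L(E,Z)$
are the products of an eigenvalue of $C$ and one of $E_0$.
Thus $L(E,Z)=(1-4096Z)^{128}$.
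Equation (\ref{E}) has discriminant~$1$. At infinity, with $s=1/t$, the model
$y^2+s^{33}y=x^3+s+a_6s^{66}$ is minimal of type~II and has discriminant
$s^{132}$. So $D=132$, every $c_v$ is~$1$, and
\begin{equation}\label{BSD}
|\Sha|\,\Delta=4096^{10}=2^{120}.
\end{equation}

Now we set up the descent. The invariant derivation of $E$ over $K$ takes
$x$ to $1$ and $y$ to $x^2$, so its square is zero. Hence $\ker\phi$,
the kernel of Frobenius, is $\alpha_2$, and it acts on $x$ by
$x\mapsto x+\varepsilon$ with $\varepsilon^2=0$.
The fibre of $\phi$ over $(x_0,y_0)$ is the torsor $x^2=x_0$.
The connecting map to $H^1_{\rm fl}(K,\alpha_2)=K/K^2$ is therefore
$(x,y)\mapsto x$, and likewise over each completion.
The Selmer group $\Sel$ consists of the classes that come from a local point
at every place, and there is the usual exact sequence
\begin{equation}\label{exact}
0\to M/\phi M\to\Sel\to\Sha[\phi]\to0 .
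\end{equation}
By (i) and $\phi^2=-2$, the group $M/\phi M$ has order $2^{64}$.
Also $|S|=2^{5\cdot12+4}=2^{64}$.
So \emph{it suffices to prove $\Sel\subseteq S$.}
Then (\ref{exact}) gives $\Sel=S$ and $\Sha[\phi]=0$, whence $\Sha[2]=0$,
and (\ref{BSD}) gives $\Sha=0$ and $\Delta=2^{120}$.

For a local point at a finite place, $x'$ is integral. This is clear if $x$
is integral. If not, then $x/y$, $x/y^2$ and $f/y^2$ vanish at the place,
and the claim follows from
\[
(x/y)'=x'\,(1+f/y^2)+t^{64}x/y^2 ,
\]
a consequence of (\ref{E}) and its derivative $y'=x^2x'+t^{64}$.
Thus a nonzero Selmer class $\xi$ has $\xi'=b^2$ for a nonzero polynomial
$b=\sum b_it^i$, and $\xi$ is represented by $tb^2=\sum b_i^2t^{2i+1}$.

Choose a point $(x,y)$ over $k((t^{-1}))$ with $x'=b^2$, and write $y'=d^2$.
The square root of $y'=x^2x'+t^{64}$, and the derivative of that square
root, are
\begin{equation}\label{xb}
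xb=t^{32}+d,\qquad b^3+xb'=d' .
\end{equation}
Eliminating $x$ gives
\begin{equation}\label{key}
b^4+t^{32}b'=(bd)' .
\end{equation}
With $m$ as in (\ref{m}), we have $\dg d\leqslant(3m-1)/2<\dg(xb)$.
So $xb$ has leading term $t^{32}$. It follows that
$\deg b=32-2m\leqslant10$ and $\dg(bd)\leqslant(63-m)/2\leqslant26$.
The coefficients of $t^{40},t^{38},\dots,t^{32}$ in (\ref{key}) now read
\begin{equation}\label{rel}
b_9=b_{10}^4,\quad b_7=0,\quad b_5=b_9^4,\quad b_3=0,\quad b_1=b_8^4 .
\end{equation}
Hence $tb^2$ has the shape given in (iii), and only the condition on
$x_{13}=b_6^2$ remains.

The substitutions $t\mapsto\zeta t$ with $\zeta^{13}=1$ are defined over $k$
and fix~(\ref{E}), so they preserve $\Sel$. The sum of the thirteen images
of $tb^2$ is $x_{13}t^{13}$, which is thus itself a Selmer class.
We may therefore suppose that $b=\beta t^6$ with $\beta\ne0$.
Then $m=13$ and $\dg d\leqslant19$, and (\ref{xb}) gives
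$x=\beta^{-1}t^{26}+\cdots$ and $d'=\beta^3t^{18}$.
So $d=\beta^3t^{19}+\cdots$ and $y=\beta^6t^{39}+\cdots$.
Since $y^2$ and $x^3$ have the same leading term, $\beta^{15}=1$.
This proves (iii) and~(iv).

\vspace*{2ex}
\textbf{Proof of (v) and (vi): a minimal vector, the density, and the count}

For $g,h\in\kb[t]$ write $g\equiv h$ if $g+h=Y^2+Y$ for some $Y\in\kb[t]$.
Constants are congruent to $0$, and $\alpha^2t^{2n}\equiv\alpha t^n$.
These rules reduce any polynomial to a unique combination of odd powers
of~$t$. By (\ref{geom}), the minimal vectors correspond two-to-one to the
$x\in\kb[t]$ of degree $22$ with $x^3\equiv t^{65}$. We shall also use
\begin{equation}\label{shift}
c(t+\beta)^{65}\equiv ct^{65}+\bigl(c\beta^{64}+(c\beta)^{1/64}\bigr)t
\qquad(c,\beta\in\kb).
\end{equation}

Put $w=t^2+t$ and take
\begin{equation}\label{point}
X=w^{11}+w^8+w^5 .
\end{equation}
Then $X^3=w^{33}+w^{30}+w^{24}+w^{18}+w^{15}\equiv w^{33}+w^9+w^3$.
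For $q=32,8,2$ we have
\[
w^{q+1}=t^{2q+2}+t^{2q+1}+t^{q+2}+t^{q+1}\equiv t^{2q+1}+t^{q/2+1},
\]
so the sum telescopes to $X^3\equiv t^{65}+t$.
Choose $\beta$ with $\beta^{64}+\beta^{1/64}=1$. By (\ref{shift}),
$x=X(t+\beta)$ satisfies $x^3\equiv t^{65}$.
So the minimal norm is $22$, and the center density is
$(\sqrt{22}/2)^{128}/2^{60}=11^{64}/2^{124}$.

\vspace*{1ex}
The rest of this section concerns only the number of minimal vectors.
Call $(c,X)$ \emph{admissible} if $c\in\kb^*$,
$X=t^{22}+t^{21}+\cdots\in\kb[t]$, and
\begin{equation}\label{adm}
c(X^3+t^{65})\equiv\mu t\qquad\text{for some }\mu\in\kb .
\end{equation}
Write $c(X^3+t^{65})+\mu t=Y^2+Y$, so that $\deg Y=33$.
Define $b,d$ by $X'=b^2$ and $Y'+\mu=cd^2$.
Then $b$ is monic of degree $10$, $d=O(t^{16})$, and $Xb=t^{32}+d$.
So (\ref{key}) and (\ref{rel}) hold as before.
Call the pair \emph{reduced} if $b_8=0$, and let $N$ be the number of
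reduced pairs.

The coordinate $x=\sum x_jt^j$ of a minimal vector has $x_{22}^2x_{21}=1$.
It is therefore uniquely of the form $aX(t/\lambda)$, where
$a^3=\lambda^{65}=c$ and $(c,X)$ is admissible with $\mu=0$: one must take
$\lambda=x_{21}/x_{22}$ and $a=x_{22}\lambda^{22}$.
Conversely each such pair gives $2\cdot3\cdot65$ minimal vectors.
The translation $t\mapsto t+\beta$ preserves admissibility. It adds
$\beta^2+\beta$ to $b_8$ and $c\beta^{64}+(c\beta)^{1/64}$ to~$\mu$.
So exactly $2$ translations make a given pair reduced, and exactly $4096$
make $\mu=0$. By double counting, the kissing number is
$390\cdot2048\,N=798720\,N$.
It remains to place the reduced pairs in an explicit finite list.

Let $T=t^2$. The letters $\rho,\nu,\eta,\theta$ will denote polynomials of
degree at most~$1$ in~$T$, written $\rho=\rho_0+\rho_1T$ and so on.
For a reduced pair, (\ref{rel}) says that $b+w^5$ is an even polynomial of
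degree at most $6$. Thus $b=w^5+\rho w^2+\nu$ for unique $\rho,\nu$.
The polynomial $X_0=(w^6+\rho^2)b+\nu^2w$ satisfies $X_0'=b^2$ and
\[
X_0b=w^{16}+\rho^4w^4+\rho\nu^2w^3+\nu^3w+\rho^2\nu^2=t^{32}+O(t^{16}).
\]
So $X+X_0$ is also even of degree at most~$6$. Hence, for unique $\eta,\theta$,
\begin{equation}\label{X}
X=(w^6+\rho^2)(w^5+\rho w^2+\nu)+\eta w^2+\nu^2w+\Theta,
\quad \Theta=\theta+\nu_1^2(\rho+\rho_1).
\end{equation}
The last term of $\Theta$ is chosen to cancel
$\rho\nu^2w^3=\nu_1^2(\rho+\rho_1)w^5+O(t^8)$ in the product $Xb$.
With $\kappa=\rho_1\eta_0+(\rho_0+\rho_1)\eta_1+\rho_1^4$, and using
$T=t+w$, we get
\begin{align}
d&=t^{16}+\eta w^7+\theta w^5+(\rho^4+\rho\eta)w^4+O(t^8)\notag\\
&=(\eta_1+\rho_1^4+1)w^8+(\eta_0+\eta_1t)w^7
 +(\theta_1+\rho_1\eta_1+\rho_1^4)w^6\notag\\
&\qquad+(\theta_0+\kappa+\theta_1t)w^5+\kappa tw^4+O(t^8).\label{d}
\end{align}

One more differentiation relates the parameters. For a polynomial $g$ put
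$g_e=g+wg'\in\kb[T]$, and let $\partial=d/dT$, so that
$\partial(g^2)=(g')^2$. The equation for $Y$ gives
$Y^2+Y_e=c(X^2X_e+T^{33})+\mu T$. Since $Y_e=O(t^{34})$, applying
$\partial$ yields
\[
cd^4=t^{64}+\partial(X^2X_e)+O(t^{32}).
\]
From (\ref{X}) we find
\begin{align*}
X^2&=w^{22}+\rho^2w^{16}+\nu^2w^{12}+\rho^4w^{10}+\rho^6w^4+O(t^{12}),\\
X_e&=\rho w^8+\nu w^6+(\eta+\rho^3)w^2+\Theta+\rho^2\nu,\\
X^2X_e&=\rho w^{30}+\nu w^{28}+\eta w^{24}+\Theta w^{22}+\rho\nu^2w^{20}\\
&\qquad+(\rho^2\eta+\nu^3)w^{18}+\rho^2\Theta w^{16}+\rho^3\nu^2w^{14}
 +O(t^{34}).
\end{align*}
Set $W=w^4=t^8+t^4$. The operator $\partial$ kills $W,\rho^2,\nu^2$, and
takes $(g_0+g_1T)w^2$ to $g_0+g_1t^4$.
Differentiating term by term and replacing $t^8$ by $W+t^4$, we obtain
\begin{align*}
cd^4={}&W^8+(\rho_0+\nu_1+\rho_1t^4)W^7+\eta_1W^6\\
&+\bigl(\theta_0+\rho_1\nu_0^2+(\rho_0+\rho_1+\nu_1)\nu_1^2
  +\rho_1^2\eta_1+\theta_1t^4\bigr)W^5\\
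&+\bigl(\nu_0^3+(\nu_0+\nu_1)^3+(\rho_0+\rho_1)^2\eta_1
  +\rho_1^2(\eta_0+\theta_1)\bigr)t^4W^4+O(t^{32}).
\end{align*}

Compare this with (\ref{d}) in the basis $W^i,t^4W^i$ of $\kb[t^4]$.
The coefficients of $W^8$, $t^4W^7$, $W^6$, $t^4W^5$ give
\[
c(\eta_1+\rho_1^4+1)^4=1,\quad c\eta_1^4=\rho_1,\quad
c(\theta_1+\rho_1\eta_1+\rho_1^4)^4=\eta_1,\quad c\theta_1^4=\theta_1 .
\]
Put $p=\rho_1+1$. The first two equations say that $\eta_1=p^4+c^{-1/4}$ and
$cp^{16}=p$. The third, simplified by the others, becomes
$\theta_1=p^5+1+c+c^{-1/4}$. The fourth then says that $c^5=c^{-1/4}$. Thus
\begin{equation}\label{top}
c^{21}=1,\quad cp^{16}=p,\quad \rho_1=p+1,\quad
\eta_1=p^4+c^5,\quad\theta_1=p^5+1+c+c^5 ,
\end{equation}
which leaves $336$ choices, all defined over~$k$.
The coefficients of $W^7$, $t^4W^4$, $W^5$ give
\begin{align}
c\eta_0^4&=\rho_0+\nu_1,\label{eta}\\
\nu_0^3+(\nu_0+\nu_1)^3&=c\kappa^4+(\rho_0+\rho_1)^2\eta_1
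 +\rho_1^2(\eta_0+\theta_1),\label{quad}\\
c\theta_0^4+\theta_0&=c\kappa^4+\rho_1\nu_0^2
 +(\rho_0+\rho_1+\nu_1)\nu_1^2+\rho_1^2\eta_1.\label{theta}
\end{align}
Finally, pairs with $\mu=0$ are defined over~$k$ by (\ref{geom}), and a
reduced pair is the translate of one of them by some $\beta$ with
$\beta^2+\beta\in k$. So raising the coefficients of $X$ to the power $4096$
gives $X(t)$ or $X(t+1)$. Hence
\begin{equation}\label{range}
\nu_1\in k,\qquad
(\rho_0^{4096}+\rho_0,\ \nu_0^{4096}+\nu_0)\in\{(0,0),(\rho_1,\nu_1)\}.
\end{equation}
Conditions (\ref{top})--(\ref{range}) leave finitely many pairs $(c,X)$ of
the form (\ref{X}). All have $b_8=0$, so the reduced pairs are exactly those
among them that satisfy (\ref{adm}).~~$\Box$

\vspace*{2ex}
\textbf{Remarks and questions.}
In the construction following (\ref{point}), $\beta^2+\beta$ may be any
element of $k$ of trace~$1$. A primitive fifth root of unity gives the point
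with a stabilizer of order $24$ that turned up in the search of~\cite{E3}.
What is added here is its short expression and verification.

Elkies asks why one of his equations has the shape $Ax_1^{32}+A^2x_1^{16}=B$.
When $x_{21}=1$ and $x_{17}=0$ we have $x_1=\nu_0^2$ and $A=\nu_1^{32}$, and
the equation in question is the $32$nd power of~(\ref{quad}).\footnote{
 In this case our $B$ agrees with the one printed in the arXiv version of
 \cite{E3}, except that ours has the further term $x_{13}^7$.
 The polynomial (\ref{point}), for which $x_{13}=x_9=x_5=1$ and $A=0$,
 shows that this term is needed.}
The shape arises because $\nu_0$ enters only through $\nu^3$, summed over
the two zeros of~$w$.

To evaluate $N$ one would run through $c,p,\rho_0,\nu_1$, solve
(\ref{eta})--(\ref{theta}) in turn for $\eta_0,\nu_0,\theta_0$, and
test~(\ref{adm}). This needs no symbolic computation, but it is a search of
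about the same size as the one in~\cite{E3}. The question raised there,
whether the kissing number can be found without a long computation,
is left open.

\begin{small}
\begin{thebibliography}{99}
\bibitem{BGST} H.~Borges, J.~P.~Guardieiro, C.~Salgado, J.~Top:
Tate-Shafarevich results for quartic twists in characteristic~$2$,
arXiv:2405.13408.
\bibitem{Dum} N.~Dummigan: The determinants of certain Mordell-Weil lattices,
\emph{Amer. J. Math.} \textbf{117} (1995), 1409--1429.
\bibitem{E1} N.~D.~Elkies: Mordell-Weil lattices in characteristic 2, I:
Construction and first properties,
\emph{Internat. Math. Res. Notices} (1994), 343--361.
\bibitem{E3} N.~D.~Elkies: Mordell-Weil lattices in characteristic 2, III:
A Mordell-Weil lattice of rank 128,
\emph{Experiment. Math.} \textbf{10} (2001), 467--474; arXiv:math/0011171.
\bibitem{Ill} L.~Illusie: Complexe de de Rham-Witt et cohomologie cristalline,
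\emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{12} (1979), 501--661.
\bibitem{Let} G.~Leterrier: On the Mordell-Weil lattice of
$y^2=x^3+bx+t^{3^n+1}$ in characteristic~$3$, arXiv:2107.03064.
\bibitem{Milne} J.~S.~Milne: On a conjecture of Artin and Tate,
\emph{Ann. of Math.} \textbf{102} (1975), 517--533.
\bibitem{Tate1} J.~Tate: Endomorphisms of abelian varieties over finite fields,
\emph{Invent. Math.} \textbf{2} (1966), 134--144.
\bibitem{Tate2} J.~Tate: On the conjectures of Birch and Swinnerton-Dyer and a
geometric analog, \emph{S\'em. Bourbaki} 1965/66, exp.~306.
\bibitem{TS} J.~Tate, I.~R.~\v Safarevi\v c: The rank of elliptic curves,
\emph{Dokl. Akad. Nauk SSSR} \textbf{175} (1967), 770--773.
\bibitem{Ulmer} D.~Ulmer: $p$-descent in characteristic $p$,
\emph{Duke Math. J.} \textbf{62} (1991), 237--265.
\bibitem{Voloch} J.~F.~Voloch: Explicit $p$-descent for elliptic curves in
characteristic $p$, \emph{Compositio Math.} \textbf{74} (1990), 247--258.
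\end{thebibliography}
\end{small}

\end{document}
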